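\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ghat}{\widehat{G}}
\newcommand{\Hhat}{\widehat{H}}

\begin{document}

\title{Block and Hole Frameworks by Contracting a Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finbow-Singh and Whiteley proved that every expansion of a block and hole polyhedron can be built from a triangulation of its base by vertex splits. Generic rigidity and independence in $3$-space therefore pass from the base to its expansions. We give a short proof, for any number of blocks and holes, which needs no rerouting of paths and no analysis of triangulated discs. It rests on one observation: if contracting a non-empty forest in a plane graph gives a $3$-connected graph, then some edge of the forest lies in no separating triangle. The proof also identifies the resulting triangulation of the base in advance.
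\end{abstract}

\section{Introduction}

Which graphs are generically isostatic in $3$-space? A general combinatorial answer has only just been announced, through a proof of Graver's maximality conjecture \cite{maximality} combined with \cite{cjt}. For graphs that come from polyhedra there is an older and more elementary line of work. It begins with the theorems of Cauchy and Dehn on convex polyhedra, from which Gluck \cite{gluck} deduced that triangulated spheres are generically isostatic. Whiteley \cite{infp2} went on to spheres in which some faces are left open, as \emph{holes}, and others are braced, as \emph{blocks}.

Finbow-Singh and Whiteley \cite{fw} showed how to pass from a small structure of this kind to arbitrarily large ones. Keep the blocks and holes of a polyhedron fixed, and refine the rest of its surface in any way. Their main theorem \cite[\S4.3]{fw} says that the result comes from a triangulation of the original polyhedron by vertex splits. Their proof works disc by disc. It reroutes the paths between discs, contracts interior edges, and contracts the spokes of the wheels that remain. These steps are repeated, since the third can undo the first, and finally the paths are contracted.

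Our proof chooses all the edges to be contracted at the outset:
\begin{enumerate}
\item[(i)] attach each new vertex to a vertex of the polyhedron by a spanning forest, so that contracting the forest leaves a graph containing the polyhedron;
\item[(ii)] use the $3$-connectivity of that graph to find one edge of the forest which is safe to contract;
\item[(iii)] contract it and repeat with the rest of the same forest.
\end{enumerate}
The graph reached at the end does not change as we go, so the hypothesis needed in (ii) maintains itself. Interior edges, spokes and path edges are all treated alike.

Later work characterizes the isostatic graphs with a single block or a single hole \cite{ckp,cck}, and gives a rank formula when there is a single block \cite{jordan}. For the expansion theorem with arbitrary blocks and holes, the only earlier proof we know is the one in \cite{fw}.

Several ingredients below are borrowed. Describing a minor by a forest is standard. Passing to an innermost separating triangle is a classical device, used also in \cite[\S3.1]{fw}. The vertex splitting theorem and its proof by a limit are Whiteley's \cite{vertexsplit}. Step (ii) is an elementary planar relative of the splitter theorems of Whittle \cite{whittle} and Costalonga \cite{costalonga}, which find an edge whose contraction keeps $3$-connectivity and a copy of a given minor. What we add is the use of one fixed forest, together with the form of step (ii) which makes that possible.

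Section~\ref{sec:basic} sets up the vocabulary, Section~\ref{sec:long} proves step (ii), and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:towers} applies the same argument to towers.

\section{Vocabulary and Basic Facts}\label{sec:basic}

Graphs are finite and simple. A \emph{plane graph} is a graph drawn on the sphere without crossings. We use two standard facts about a $3$-connected plane graph \cite{mt,whitney}.
\begin{itemize}
\item[(P1)] Its faces are bounded by cycles. Two vertices which are non-consecutive on a face are not adjacent, and share no other face.
\item[(P2)] Every drawing of the graph on the sphere has the same face cycles.
\end{itemize}

\subsection{Generic rigidity}

Let $K=(V,E)$ be a graph with $|V|\geq 3$, and let $p:V\to\R^3$. An \emph{infinitesimal motion} of $(K,p)$ is a solution $\nu:V\to\R^3$ of the equations
\[
(p(a)-p(b))\cdot(\nu(a)-\nu(b))=0 \qquad (ab\in E).
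\]
Let $m(K)$ be the least dimension of the solution space over all $p$. It is attained when $p$ is generic. We always have $m(K)\geq 6$ and $m(K)\geq 3|V|-|E|$. The graph is \emph{generically rigid} if the first inequality is an equality, \emph{generically independent} if the second is, and \emph{generically isostatic} if both are.

\subsection{Polyhedra and their expansions}

Adapting a term from \cite{ckp}, a \emph{face graph} is a connected plane graph $G$ whose faces are bounded by cycles, each face being designated a \emph{block}, a \emph{hole} or a \emph{surface triangle}. Blocks and holes may have any length, and surface triangles have length three. Each block carries a fixed set of \emph{braces}. These are extra edges between non-consecutive vertices of its cycle, which together with the cycle form a generically isostatic graph. The braces are not part of the drawing. We write $\Ghat$ for $G$ with its braces added.

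Now let $P$ be a $3$-connected plane graph whose faces are divided into blocks (with braces), holes and \emph{surface faces}. Form a face graph $G$ as follows:
\begin{itemize}
\item[(i)] subdivide, any number of times, edges of $P$ which lie between two surface faces;
\item[(ii)] put any number of new vertices inside the surface faces;
\item[(iii)] triangulate each surface face on all of its vertices, keeping the graph simple.
\end{itemize}
Then $\Ghat$ is an \emph{expanded polyhedron} on $P$. If no vertices are added, it is a \emph{base polyhedron} on $P$. Thus there is one base polyhedron for each way of triangulating the surface faces by diagonals.

\subsection{Contractions and splits}

Contracting an edge $uv$ of a graph $K$ identifies $u$ with $v$, removes $uv$, and merges parallel edges. The result is written $K/uv$. When $uv$ lies in exactly two triangles, the passage from $K/uv$ back to $K$ is a \emph{vertex split}.

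A \emph{spanning forest} $F$ of $G$ contains every vertex, and may have one-vertex trees. Contracting all its edges gives the graph $G/F$. The vertices of $G/F$ are the trees of $F$, and two trees are adjacent when an edge of $G$ joins them.

A triangle in a plane graph is \emph{separating} if there are vertices on both sides of it. Since the graph is simple, any other triangle bounds a face. As in \cite{fw}, an edge is \emph{short} if it lies in a separating triangle, and \emph{long} otherwise. Braces are ignored in this definition.

\section{Finding a Long Edge in a Forest}\label{sec:long}

A triangle through an edge of $F$ has at most two vertices left in $G/F$, and two vertices cannot separate a $3$-connected graph. This is the reason for the following lemma.

\begin{lemma}[\bf Long Edge]\label{lem:long}
Let $F$ be a spanning forest, with at least one edge, of a plane graph $G$. If $G/F$ is $3$-connected, then some edge of $F$ is long.
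\end{lemma}

\begin{proof}
Suppose that every edge of $F$ is short, and take a separating triangle $T$ through one of them. Then $T$ meets at most two trees of $F$. Since $G/F$ is $3$-connected, deleting the vertices of these trees from $G$ leaves a connected graph. That graph avoids $T$, so it lies on one side of $T$. Call the other side the inside. Each vertex inside $T$ shares a tree with a vertex of $T$, and is therefore an end of an edge of $F$.

Among the separating triangles in the closed disc formed by $T$ and its inside, choose $T'$ with the fewest vertices inside it. (Possibly $T'=T$.) Let $w$ be a vertex inside $T'$. There is an edge of $F$ at $w$, and it is short, so $w$ lies on a separating triangle $T''$. The other two vertices of $T''$ are neighbours of $w$, so they are inside or on $T'$. If both are on $T'$, the edge between them is an edge of $T'$. Hence $T''$ lies in the closed disc bounded by $T'$. It has fewer vertices inside it than $T'$, because $w$ is not one of them. This contradicts the choice of $T'$.
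\end{proof}

\section{The Main Theorem}\label{sec:main}

We recall why vertex splits preserve rigidity, then iterate Lemma~\ref{lem:long}, and finally choose the forest.

\subsection{Vertex splitting}

We include a proof of Whiteley's theorem for completeness.

\begin{theorem}[Whiteley \cite{vertexsplit}]\label{thm:split}
Suppose that the edge $uv$ lies in exactly two triangles $uvx$ and $uvy$ of a graph $K$. If $K/uv$ is generically isostatic (rigid, independent), then so is $K$.
\end{theorem}

\begin{proof}
The contraction removes one vertex and three edges, so it does not change $3|V|-|E|$. It therefore suffices to show that $m(K)\leq m(K/uv)$.

Call the merged vertex $u$, take a generic $p$ for $K/uv$, and put $p(v)=p(u)+td$, where $d$ is a non-zero normal to the plane of $p(u),p(x),p(y)$. Replace the equation for $uv$ by $d\cdot(\nu(u)-\nu(v))=0$, which is equivalent to it for $t\neq0$. At $t=0$, the equations for $uv,ux,vx,uy,vy$ make $\nu(u)-\nu(v)$ orthogonal to $d$, $p(u)-p(x)$ and $p(u)-p(y)$. Hence $\nu(u)=\nu(v)$, and the system reduces to that of $(K/uv,p)$. The coefficients are continuous in $t$, so for small $t\neq0$ the solution space has dimension at most $m(K/uv)$.
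\end{proof}

\subsection{The contraction sequence}

\begin{proposition}[\bf Forest Contraction]\label{prop:forest}
Let $F$ be a spanning forest of a face graph $G$ such that
\begin{itemize}
\item[(a)] no tree of $F$ contains two vertices of the same block or hole;
\item[(b)] $H=G/F$ is $3$-connected.
\end{itemize}
Then the edges of $F$ can be contracted one at a time, through face graphs with the same blocks and holes, so that each edge in its turn is long and lies in exactly two triangles of the braced graph. In particular, $\Ghat$ is obtained from $\Hhat$ by vertex splits.
\end{proposition}

\begin{proof}
First ignore the braces. If $F$ has an edge, Lemma~\ref{lem:long} gives a long edge $uv$ of $F$. By (a), the two faces at $uv$ are surface triangles $uvx$ and $uvy$, and no other face contains both $u$ and $v$. We have $x\neq y$, since $G$ has more than three vertices. As $uv$ is long, it lies in no further triangle. Contracting $uv$ on the sphere therefore collapses these two faces to edges and leaves every other face bounded by a cycle of the same length. So $G/uv$ is a face graph with the same blocks and holes. The rest of $F$ still satisfies (a), and still contracts to $H$. Repeat until $H$ is reached.

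Now restore the braces. In $H$, each brace still joins two non-consecutive vertices of its block. By (b) and (P1), no edge of $H$ and no other brace has the same ends. Hence a brace never has the same ends as another edge at any earlier stage. Contracting $uv$ gives the other two sides of any triangle through $uv$ the same ends, so neither side is a brace. Thus $uvx$ and $uvy$ are the only triangles through $uv$ in the braced graph too.
\end{proof}

\subsection{Main result}

The next two statements are the main theorems of \cite{fw}.

\begin{theorem}[\bf Splitting from the Base]\label{thm:main}
Every expanded polyhedron $\Ghat$ on $P$ can be reduced to a base polyhedron $\Hhat$ on $P$ by successively contracting long edges. Reversing these contractions builds $\Ghat$ from $\Hhat$ by vertex splits.
\end{theorem}

\begin{proof}
Each edge of $P$ appears in $G$ as a path. Set aside one edge of each such path. The remaining edges of the paths, together with the vertices of $P$, form a forest with exactly one vertex of $P$ in each tree. Since $G$ is connected, we can attach the other vertices of $G$ one at a time, each by a single edge, to obtain a spanning forest $F$. Name each tree after its vertex of $P$.

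Condition (a) holds because all vertices of blocks and holes are vertices of $P$. The edges set aside show that $H=G/F$ contains $P$ as a spanning subgraph, so (b) holds. Proposition~\ref{prop:forest} now supplies the contractions and the splits.

It also shows that $H$ is a face graph with the blocks and holes of $P$. By (P2), the drawing of $P$ within $H$ has its original face cycles. The other edges of $H$ therefore divide the surface faces of $P$ into triangles, and $\Hhat$ is a base polyhedron on $P$.
\end{proof}

\begin{theorem}[\bf Rigidity of Expansions]\label{thm:rigid}
If every base polyhedron on $P$ is generically isostatic (rigid, independent), then so is every expanded polyhedron on $P$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:split} to each split in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Extensions}

The same two steps apply to any forest satisfying (a) and (b).

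\begin{corollary}[\bf One Base Suffices]\label{cor:one}
In the setting of Proposition~\ref{prop:forest}, if $\Hhat$ is generically isostatic (rigid, independent), then so is $\Ghat$.
\end{corollary}

For a given expansion we may thus pick a forest, read off the triangulation $G/F$ without finding the order of contraction, and test only that base. If the test fails, we are free to try another forest. A tree may also contain several vertices of $P$, as long as (a) and (b) hold. This shrinks some paths to single vertices, in the manner of \cite[\S4.4]{fw}.

Condition (b) cannot be dropped. If the only edge of $F$ is an equatorial edge of a triangular bipyramid, then that edge is short.

\section{Towers}\label{sec:towers}

An \emph{$n$-tower} is a braced face graph $\Ghat$ with one block and one hole, both of length $n$. It is \emph{proper} if $n$ vertex-disjoint paths, possibly of length zero, join the block to the hole. The natural base here is a single polygon. This is not $3$-connected, but one temporary vertex removes the difficulty.

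\begin{theorem}[\cite{infp2}, {\cite[\S5.1]{fw}}]
Every proper $n$-tower is obtained from its braced block by vertex splits, and is generically isostatic.
\end{theorem}

\begin{proof}
Extend the $n$ paths to a spanning forest of $G$ with $n$ trees. Each tree contains exactly one vertex of the block and one of the hole. Fill the hole with surface triangles by joining a new vertex $z$ to all its vertices, and add $z$ to the forest as a one-vertex tree.

The contracted graph contains a spanning wheel with hub $z$ and the block as rim, so it is $3$-connected and Proposition~\ref{prop:forest} applies. By (P1) the rim has no chord, so the contracted graph is exactly this wheel. Since each tree contains at most one neighbour of $z$, no contracted edge lies in a triangle with $z$. We may therefore delete $z$ throughout the sequence. What remains is a sequence of vertex splits from the braced block to $\Ghat$, and Theorem~\ref{thm:split} completes the proof.
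\end{proof}

\section{Further work}

Corollary~\ref{cor:one} gives only a sufficient condition, since a vertex split can make a flexible graph rigid \cite[\S4.1]{fw}. It would be useful to know which isostatic expansions of $P$ have a forest that contracts them to an isostatic base polyhedron on $P$, and whether such a forest can be found efficiently.

\end{document}
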